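\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\zz}{\mathsf{z}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry Reduction of Flag Sums of Squares]{A Short Proof of the Symmetry Reduction of Sums of Squares from Flag Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


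\begin{abstract}
Flag algebras bound the edge densities in Tur\'an problems by means of sums of squares. Raymond, Singh and Thomas proved that such a sum of squares, built from types on at most $k$ vertices, is a solution of the symmetry-adapted semidefinite program of Gatermann and Parrilo restricted to the partitions of $n$ with first part at least $n-k$. We give a short proof of their theorem. A flag sum of squares is the squared length of a vector indexed by labelings of $k$ vertices, and the Pythagorean theorem splits this squared length into the terms of the restricted program. The argument needs neither Young's rule nor the block-diagonalization theorem on which the program is based.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Tur\'an problem} asks how dense a graph or hypergraph on $n$ vertices can be if it avoids a given subgraph. Many of the best known bounds come from the \emph{flag algebras} of Razborov \cite{Razborov}; see \cite{FRV} for an introduction and applications. In this method one labels $k$ vertices, squares a linear combination of densities of small graphs rooted at those vertices, and averages over the labelings. Useful combinations are found by solving a semidefinite program (SDP) whose size does not involve $n$.

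Polynomial optimization has its own way of producing small certificates. Gatermann and Parrilo \cite{GP} showed that the SDP searching for a sum of squares (sos) expression of an invariant polynomial splits into blocks, one for each irreducible representation of the group. For the symmetric group $\Sn$, the blocks are indexed by the partitions of $n$. This reduction has been developed for symmetric polynomials in \cite{RTAL,BR,DR}, and related reductions have been applied to flag algebras in \cite{Brosch,KPS}.

Raymond, Singh and Thomas \cite{RST} connected the two methods. Their main theorem says that a flag sos with types of size at most $k$ can be obtained from the Gatermann--Parrilo SDP using only the partitions that are lexicographically at least the hook $(n-k,1^k)$. With Saunderson, they proved a converse \cite{RSST}, and Potechin \cite{Potechin} gave an explicit combinatorial reduction in that direction. In this paper we give a simpler proof of the theorem of \cite{RST}.

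\subsection{The proof in outline and the plan of the paper}

The argument in \cite{RST} takes place in the space of polynomials and has four steps. The polynomials being squared are shown to be invariant under the row group of a hook tableau. Their isotypic components are located using Young's rule, Frobenius reciprocity and a vanishing criterion for Kostka numbers. The cross terms between components are removed by counting invariants in tensor products. Finally, the Gatermann--Parrilo theorem, which rests on the structure of the commutant algebra, puts what remains into the required form. A proof of that theorem in this setting is in \cite[Appendix~A]{RSST}. Its derivation from Schur's lemma in \cite{BR} (see also \cite[Section~2.1]{DR}) can replace the last two steps, but the partitions must then still be located separately.

We work instead in the Euclidean space $\RR^\Theta$, where $\Theta$ is the set of labelings. Up to a constant, the average of a square over all labelings is the squared length of a vector indexed by $\Theta$. We split $\RR^\Theta$ into orthogonal irreducible subspaces, so no cross terms arise. Each subspace contributes one symmetrized square, which is already a rank-one term of the Gatermann--Parrilo SDP, and a single transposition shows that its partition has first part at least $n-k$. From representation theory we take only Maschke's theorem, Schur's lemma and the list of irreducible modules, which are needed to define that SDP in the first place.

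The two devices in the proof are classical. The orbit of a nonzero vector in an irreducible orthogonal representation is a tight frame; see Vale and Waldron \cite{VW}. The transposition argument is the one behind the dominance lemma for Specht modules \cite[Lemma~4.6]{James}. Both are proved below in the form we need. Our contribution is to apply them to $\RR^\Theta$, where together they give the whole theorem.

Sections~\ref{sec:flags} and~\ref{sec:GP} define the two kinds of sos. The proof consists of Lemma~\ref{lem:block}, Proposition~\ref{prop:identity} and Theorem~\ref{thm:main}. In Section~\ref{sec:size} we also prove that the size of the restricted SDP does not depend on $n$ once $n$ is large, which is asserted in \cite[Remark~4.15]{RST}. Section~\ref{sec:mantel} carries out the proof for Mantel's theorem, and Section~\ref{sec:conclusion} treats hypergraphs, digraphs and tournaments.

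\section{Flag Sums of Squares as Polynomials}\label{sec:flags}

We use the polynomial model of \cite[Section~2]{RST}. Let $\RR[\mathbf{x}]$ be the polynomial ring in the variables $\mathsf{x}_{ij}=\mathsf{x}_{ji}$, where $i,j\in[n]$ are distinct. A polynomial is evaluated on a graph by setting $\mathsf{x}_{ij}=1$ on edges and $\mathsf{x}_{ij}=0$ on nonedges. Let $\mathscr{I}$ be the ideal of polynomials that vanish on all graphs allowed by the problem. The group $\Sn$ acts by ring automorphisms through $\fs\mathsf{x}_{ij}=\mathsf{x}_{\fs(i)\fs(j)}$, and it preserves $\mathscr{I}$. We write $\EE$ for a uniform average, and $\sym(\mathsf{f})=\EE_{\fs\in\Sn}[\fs\mathsf{f}]$.

A \emph{type} $\sigma$ of size $k$ is a graph on $[k]$. A \emph{$\sigma$-flag} $F$ of size $l\le n$ is a graph on $[l]$ that induces $\sigma$ on $[k]$. Let $\Theta$ be the set of \emph{labelings}, that is, injections $\theta:[k]\to[n]$. The density polynomial of $F$ at $\theta$ is
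\begin{equation}\label{eq:density}
\pp_F^\theta=\frac{1}{a_F\binom{n-k}{l-k}}\sum_{\alpha}\ \prod_{ij\in E(F)}\mathsf{x}_{\alpha(i)\alpha(j)}\prod_{ij\in\binom{[l]}{2}\setminus E(F)}\bigl(1-\mathsf{x}_{\alpha(i)\alpha(j)}\bigr).
\end{equation}
Here $\alpha$ runs over the injections $[l]\to[n]$ that extend $\theta$, and $a_F$ is the number of automorphisms of $F$ that fix $[k]$ pointwise. Composition with $\fs$ is a bijection from the extensions of $\theta$ to those of $\fs\theta$, so
\begin{equation}\label{eq:equivariant}
\fs\,\pp_F^\theta=\pp_F^{\fs\theta}\qquad\text{for all }\fs\in\Sn,\ \theta\in\Theta.
\end{equation}
This is the only property of flags that the proof uses.

\begin{definition}
Let $\mathcal{F}$ be a set of $\sigma$-flags, let $\mathbf{p}^\theta=(\pp_F^\theta)_{F\in\mathcal{F}}$, and let $Q$ be a positive semidefinite (psd) matrix. The polynomial
\begin{equation}\label{eq:flagsos}
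\EE_{\theta\in\Theta}\bigl[(\mathbf{p}^\theta)^\top Q\,\mathbf{p}^\theta\bigr]
\end{equation}
is a \emph{flag sos} of type $\sigma$.
\end{definition}

A flag algebra certificate for a polynomial $\mathsf{f}$ is a conic combination of flag sos, possibly of different types, that is congruent to $\mathsf{f}$ modulo $\mathscr{I}$.

\section{Symmetry-adapted sums of squares}\label{sec:GP}

\subsection{Modules of the symmetric group}

All modules are real, finite-dimensional $\Sn$-modules, and a \emph{homomorphism} is a linear map that commutes with $\Sn$.

Let $\lambda$ be a partition of $n$. A \emph{tableau} $\tau$ of shape $\lambda$ is a bijective filling of the Young diagram of $\lambda$ by $[n]$. It has $\lambda_1$ columns. Its \emph{tabloid} $\{\tau\}$ records only which entries lie in each row, and $M^\lambda$ is the permutation module with the tabloids as a basis. Put $\kappa_\tau=\sum_{\mathfrak{c}}\sgn(\mathfrak{c})\,\mathfrak{c}$, where $\mathfrak{c}$ runs over the permutations that preserve every column of $\tau$. The \emph{Specht module} $S^\lambda\subseteq M^\lambda$ is spanned by the vectors $e_\tau=\kappa_\tau\{\tau\}$. The coefficient of $\{\tau\}$ in $e_\tau$ is $1$, so $e_\tau\neq0$. Directly from the definition,
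\begin{equation}\label{eq:sign}
(a\ b)\,e_\tau=-e_\tau\qquad\text{if $a\neq b$ lie in the same column of $\tau$.}
\end{equation}

The Specht modules are a complete list of pairwise nonisomorphic irreducible modules, and they remain irreducible over $\mathbb{C}$ \cite[Theorem~4.12]{James}. The two basic results of the theory \cite[Sections~1.5 and~1.6]{Sagan} therefore read as follows.
\begin{itemize}
\item \emph{Maschke's theorem.} Every module is a direct sum of copies of Specht modules. Given an invariant inner product, the sum can be taken orthogonal.
\item \emph{Schur's lemma.} A homomorphism $S^\lambda\to S^\mu$ is zero if $\lambda\neq\mu$, and is a scalar if $\lambda=\mu$.
\end{itemize}

\subsection{The Gatermann--Parrilo program}

Let $V=\RR[\mathbf{x}]_{\le d}$ be the module of polynomials of degree at most $d$, where $d\ge1$. Choose injective homomorphisms $\phi_{\lambda,i}:S^\lambda\to V$ with
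\[
V=\bigoplus_{\lambda}\bigoplus_{i=1}^{m_\lambda}\phi_{\lambda,i}(S^\lambda).
\]
A \emph{symmetry-adapted basis} of $V$ consists of the images under such maps of a basis of each $S^\lambda$. The program retains the images of one basis vector $b_\lambda\in S^\lambda$ for each $\lambda$. (In \cite{RST}, this vector is specified by a standard tableau.) Its data are the $m_\lambda\times m_\lambda$ polynomial matrices
\[
Y_\lambda=\sym\bigl(\mathbf{y}_\lambda\mathbf{y}_\lambda^\top\bigr),\qquad\text{where}\quad
\mathbf{y}_\lambda=\bigl(\phi_{\lambda,1}(b_\lambda),\dots,\phi_{\lambda,m_\lambda}(b_\lambda)\bigr)^\top.
\]
Everything below holds for any choice of the maps $\phi_{\lambda,i}$ and the nonzero vectors $b_\lambda$. We write $\langle A,B\rangle=\operatorname{tr}(A^\top B)$.

\begin{definition}[{\cite[Definition~3.4]{RST}}]
A polynomial $\mathsf{f}$ is obtained from the Gatermann--Parrilo SDP \emph{restricted to} a set $\Lambda$ of partitions if there are psd matrices $Q_\lambda$ with $\mathsf{f}\equiv\sum_{\lambda\in\Lambda}\langle Q_\lambda,Y_\lambda\rangle$ modulo $\mathscr{I}$.
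\end{definition}

\begin{lemma}\label{lem:block}
Every homomorphism $\phi:S^\lambda\to V$ equals $\sum_i c_i\phi_{\lambda,i}$ for a unique $c\in\RR^{m_\lambda}$, and then $\sym\bigl(\phi(b_\lambda)^2\bigr)=\langle cc^\top,Y_\lambda\rangle$.
\end{lemma}

\begin{proof}
The first claim is Schur's lemma applied to the component of $\phi$ in each summand of $V$. For the second, square and symmetrize $\phi(b_\lambda)=c^\top\mathbf{y}_\lambda$.
\end{proof}

\section{Main Results}\label{sec:main}

Let $\Lambda_k$ be the set of partitions $\lambda$ of $n$ with $\lambda_1\ge n-k$. For $k<n$, the hook $(n-k,1^k)$ is the lexicographically smallest partition with first part $n-k$. Thus $\Lambda_k$ is exactly the set $\{\lambda:\lambda\ge_{\mathrm{lex}}(n-k,1^k)\}$ that appears in \cite{RST}.

As in \cite[Section~4]{RST}, we take $d$ large enough that $V$ contains the density polynomials in use. Edges and nonedges both contribute to the degree in \eqref{eq:density}, and $d=\binom{l}{2}$ suffices for flags of size at most $l$.

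\subsection{Functions on the set of labelings}

Give $\RR^\Theta$ the standard inner product and the action $(\fs u)(\theta)=u(\fs^{-1}\theta)$, which preserves it. The following statement involves no graphs or polynomials.

\begin{proposition}\label{prop:identity}
There are partitions $\lambda^1,\dots,\lambda^J\in\Lambda_k$, not necessarily distinct, and homomorphisms $\psi_j:S^{\lambda^j}\to\RR^\Theta$ such that the vectors $u_j=\psi_j(b_{\lambda^j})$ satisfy
\begin{equation}\label{eq:identity}
I=\sum_{j=1}^J\EE_{\fs\in\Sn}\bigl[(\fs u_j)(\fs u_j)^\top\bigr],
\end{equation}
where $I$ is the identity matrix on $\RR^\Theta$.
\end{proposition}

\begin{proof}
Write $\RR^\Theta$ as an orthogonal direct sum of irreducible submodules $U_j$. Choose isomorphisms $\psi_j:S^{\lambda^j}\to U_j$, scaled so that $\|u_j\|^2=\dim U_j$. The $j$th term of \eqref{eq:identity} commutes with $\Sn$, has image in $U_j$, and vanishes on $U_j^\perp$. By Schur's lemma, it is a multiple of the orthogonal projection onto $U_j$. Its trace is $\|u_j\|^2=\dim U_j$, so it equals that projection. These projections add up to $I$.

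To see that $\lambda^j\in\Lambda_k$, take a tableau $\tau$ of shape $\lambda^j$ and a labeling $\theta$ at which the nonzero function $v=\psi_j(e_\tau)$ does not vanish. If two vertices outside the image of $\theta$ shared a column of $\tau$, their transposition would fix $\theta$ and, by \eqref{eq:sign}, negate $v$. This would force $v(\theta)=0$. Hence these $n-k$ vertices lie in different columns, and $\lambda^j_1\ge n-k$.
\end{proof}

\subsection{From flags to the restricted program}

We can now prove Theorem~4.13 and Corollary~4.14 of \cite{RST}. The identity holds in $\RR[\mathbf{x}]$, before any reduction modulo $\mathscr{I}$.

\begin{theorem}\label{thm:main}
For every flag sos whose type has size $k$, there are psd matrices $Q_\lambda$ such that
\[
\EE_{\theta\in\Theta}\bigl[(\mathbf{p}^\theta)^\top Q\,\mathbf{p}^\theta\bigr]=\sum_{\lambda\in\Lambda_k}\langle Q_\lambda,Y_\lambda\rangle .
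\]
\end{theorem}

\begin{proof}
A psd matrix is a sum of matrices of the form $aa^\top$, so we may assume that $Q=aa^\top$. Let $\mathbf{r}$ be the column vector with entries $\rr^\theta=a^\top\mathbf{p}^\theta\in V$, for $\theta\in\Theta$. The linear map $\Phi:\RR^\Theta\to V$ given by $\Phi(u)=u^\top\mathbf{r}$ is a homomorphism, because \eqref{eq:equivariant} gives $\Phi(\fs u)=\sum_\theta u(\theta)\rr^{\fs\theta}=\fs\Phi(u)$. Multiplying \eqref{eq:identity} by $\mathbf{r}^\top$ on the left and by $\mathbf{r}$ on the right, we get
\begin{equation}\label{eq:pythagoras}
\sum_{\theta\in\Theta}(\rr^\theta)^2=\sum_j\EE_{\fs\in\Sn}\bigl[\Phi(\fs u_j)^2\bigr]=\sum_j\sym\bigl(\Phi(u_j)^2\bigr).
\end{equation}
By Lemma~\ref{lem:block}, applied to $\Phi\circ\psi_j$, the $j$th term on the right is $\langle c_jc_j^\top,Y_{\lambda^j}\rangle$ for some vector $c_j$. Take $Q_\lambda=|\Theta|^{-1}\sum_{j:\,\lambda^j=\lambda}c_jc_j^\top$.
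\end{proof}

\begin{corollary}\label{cor:conic}
A conic combination of flag sos whose types have size at most $k^*$, and hence any polynomial congruent to it modulo $\mathscr{I}$, is obtained from the Gatermann--Parrilo SDP restricted to $\Lambda_{k^*}$.
\end{corollary}

\begin{proof}
We have $\Lambda_k\subseteq\Lambda_{k^*}$ for $k\le k^*$, and psd matrices form a convex cone.
\end{proof}

\begin{remark}
For Corollary~\ref{cor:conic}, it is enough that each $\pp_F^\theta$ be \emph{congruent} modulo $\mathscr{I}$ to an element of $V$. Choose such a representative for one $\theta$, average it over the stabilizer of $\theta$, and carry it to the other labelings by $\Sn$. The resulting representatives satisfy \eqref{eq:equivariant}, so the same proof applies to them.
\end{remark}

\subsection{The size of the restricted program}\label{sec:size}

The restricted SDP has one psd variable of order $m_\lambda$ for each $\lambda\in\Lambda_k$. Bounds on these orders that are independent of $n$ are proved in \cite{RSST}, and their eventual constancy is an instance of representation stability \cite{CEF}. For completeness we give a direct argument, using the usual description of multiplicities by Young symmetrizers. It plays no part in the proofs above.

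\begin{proposition}\label{prop:size}
Let $n\ge N:=2k+2d$. Then $\Lambda_k$ consists of the partitions $(n-|\nu|,\nu)$, where $\nu$ runs over the partitions of $0,1,\dots,k$, and $m_{(n-|\nu|,\nu)}$ does not depend on $n$.
\end{proposition}

\begin{proof}
The first claim holds because $n-|\nu|\ge k\ge\nu_1$. Fix $\lambda=(n-|\nu|,\nu)$, and let $\tau$ be the tableau filled with $1,\dots,n$ column by column from the left. Its columns of length greater than one contain $|\nu|+\nu_1\le2k$ entries in all. So $\kappa=\kappa_\tau$ involves only permutations of $[2k]$ and is the same for every $n$, while $2k+1,\dots,n$ lie in the first row. Let $R_n$ be the group of permutations that preserve each row of $\tau$, and let $Z_n\subseteq V$ be the space of $R_n$-invariants.

A homomorphism $S^\lambda\to V$ is determined by its value at $e_\tau=\kappa\{\tau\}$, and it extends to $M^\lambda$ by Maschke's theorem. Since $\Sn$ permutes the tabloids transitively and $\{\tau\}$ has stabilizer $R_n$, the values at $\{\tau\}$ of the homomorphisms $M^\lambda\to V$ are exactly the elements of $Z_n$. Lemma~\ref{lem:block} now gives $m_\lambda=\dim\Hom_{\Sn}(S^\lambda,V)=\dim\kappa Z_n$.

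Let $\pi$ set to zero every variable with an index greater than $N$; it commutes with $\kappa$. A monomial in $V$ has at most $2d$ indices, so some permutation of $\{2k+1,\dots,n\}$ moves all of them into $[N]$. Such permutations lie in $R_n$ and commute with $\kappa$, so they fix every element of $\kappa Z_n$. Therefore $\pi$ is injective on $\kappa Z_n$. Moreover, two monomials with indices in $[N]$ lie in the same $R_n$-orbit exactly when they lie in the same $R_N$-orbit, because a row-preserving bijection between subsets of $[N]$ extends to an element of $R_N$. The orbit sums of monomials span $Z_n$, so $\pi Z_n=Z_N$. It follows that $m_\lambda=\dim\pi\kappa Z_n=\dim\kappa Z_N$, which does not depend on $n$.
\end{proof}

\section{The Restricted SDP for Mantel's Theorem}\label{sec:mantel}

We follow the proof on the example of \cite[Section~5]{RST}, with $n\ge4$ and $k=d=1$. Here $\Theta=[n]$, and the two flags are a nonedge and an edge at the labeled vertex. Their density polynomials at $i$ are $1-\zz_i$ and $\zz_i$, where $\zz_i=\frac{1}{n-1}\sum_{j\ne i}\mathsf{x}_{ij}$. The average $\pp=\EE_i[\zz_i]$ is the edge density. The certificate for Mantel's theorem uses
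\[
Q=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad\text{so that}\qquad \rr^i=\frac{1-2\zz_i}{\sqrt2}.
\]

The space $\RR^\Theta$ splits into the constant vectors and the vectors with sum zero, which are copies of $S^{(n)}$ and $S^{(n-1,1)}$. We may take
\[
u_1=\frac{1}{\sqrt n}\,(1,\dots,1)^\top,\qquad u_2=\sqrt{\frac{n-1}{2}}\,(1,-1,0,\dots,0)^\top .
\]
After division by $n$, equation \eqref{eq:pythagoras} says that a second moment is a squared mean plus a variance:
\[
\EE_i\Bigl[\tfrac12(1-2\zz_i)^2\Bigr]=\tfrac12(1-2\pp)^2+\tfrac{n-1}{n}\,\sym\bigl((\zz_1-\zz_2)^2\bigr).
\]
With $\mathbf{y}_{(n)}=(1,\pp)^\top$ and $\mathbf{y}_{(n-1,1)}=(\zz_1-\zz_2)$, the solution of the restricted SDP is therefore
\[
Q_{(n)}=\begin{pmatrix}\frac12&-1\\-1&2\end{pmatrix},\qquad Q_{(n-1,1)}=\begin{pmatrix}\frac{n-1}{n}\end{pmatrix}.
\]

\section{Conclusion}\label{sec:conclusion}

The theorem of Raymond, Singh and Thomas follows from a single identity \eqref{eq:identity}, which can be chosen once for given $n$ and $k$ and then used for all flags. The proof of Theorem~\ref{thm:main} needs only that $\Sn$ acts by automorphisms on a commutative real algebra, that $V$ is a finite-dimensional submodule, and that the densities lie in $V$ and satisfy \eqref{eq:equivariant}. It therefore applies without change to the other settings of \cite[Section~6]{RST}.
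\begin{enumerate}
\item \emph{Hypergraphs.} For $h$-uniform hypergraphs, the variables are indexed by the $h$-subsets of $[n]$. A monomial of degree at most $d$ has at most $hd$ indices, so Proposition~\ref{prop:size} holds with $N=2k+hd$.
\item \emph{Digraphs and tournaments.} The variables are indexed by ordered pairs, and Proposition~\ref{prop:size} holds as stated. The relations defining tournaments affect only the ideal $\mathscr{I}$.
\end{enumerate}

\end{document}
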